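\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{The Two-Way Capacity Region of Multi-Cell Massive MIMO Systems: Large-Scale Fading Precoding and Decoding without Pilots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Large-scale fading precoding and decoding give unbounded rates in a multi-cell massive MIMO system, provided that certain matrices of large-scale fading coefficients are nonsingular. We replace this statement by a description of the joint uplink and downlink capacity region of the time-division duplex network. The description holds for every number $m$ of antennas and for arbitrary channel covariance matrices of bounded norm. Its outer bound allows feedback and any order of uplink and downlink symbols.

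The region is approximated by a convex hull of products of an uplink polymatroid and a downlink polymatroid. Thus the uplink symbols can carry as much data as if there were no downlink, and still train the downlink as well as dedicated pilots would. For any fixed large-scale fading coefficients, singular or not, the approximation is within a constant. For arbitrary covariance matrices it is within $O(\log\log\log m)$. We also prove that this triple logarithm is attained, so the corresponding constant gap statement is false.
\end{abstract}

\section{Introduction}

In a time-division duplex (TDD) massive MIMO system the base stations learn the channel from what the users send. Coherence blocks are short, so pilots have to be reused. Marzetta \cite{Marzetta} showed that, with matched filtering, the resulting pilot contamination keeps the rates bounded as the number $M$ of antennas per base station grows.

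Ashikhmin, Marzetta and Li \cite{AML} removed this limit by large-scale fading precoding (LSFP) and decoding (LSFD). Their main results \cite[Theorems 4 and 6]{AML} concern $L$ cooperating cells that share $K$ pilots. If the $L\times L$ matrix of large-scale fading coefficients belonging to each pilot is nonsingular, all rates tend to infinity. In a block of $T$ symbols a user then obtains about $(T-K)\log M$ nats, to be divided between the uplink and the downlink.

Bj\"ornson, Hoydis and Sanguinetti \cite{BHS} and Neumann et al.\ \cite{Neumann} obtained the same growth, without cooperation, when users sharing a pilot have asymptotically linearly independent covariance matrices. See \cite{DISC} for a recent combiner of this kind. Unbounded rates can also be reached by decoding the contaminating signals \cite{Motlagh1,Motlagh2}. These are all achievability results for schemes with a training phase. Uplink data have been used to improve channel estimates in \cite{MaPing}, and superimposed pilots have been used for downlink precoding in \cite{Upadhya}. For a single link, the capacity with many receive antennas is governed by the asymptotics of Clarke and Barron \cite{CB}, as developed by Yang and Combes \cite{YC}. Energy detection with several users is studied in \cite{CMG}.

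None of these works determines what a TDD network can do at best. The difficulty is that the two directions compete. The downlink needs uplink signals that the base stations know accurately, while the uplink needs signals that they cannot predict. In this work we show that the conflict is very small, and we find its exact order.
\begin{itemize}
\item For arbitrary covariance matrices and $m$ antennas in total, we determine the joint uplink and downlink capacity region to within $O(\log\log\log m)$ (Theorem~\ref{thm:main}). The scheme uses no pilots.
\item The triple logarithm cannot be removed (Theorem~\ref{thm:sharp}), although each direction alone has a constant gap.
\item In the model of \cite{AML}, with any fixed coefficients and no rank hypothesis, the gap is constant (Theorem~\ref{thm:fixed}). Under the hypothesis of \cite{AML} or \cite{Neumann}, the guaranteed factor $T-K$ becomes $T-K/2$, and this is optimal (Corollary~\ref{cor}).
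\end{itemize}
Like \cite{AML}, we let the base stations cooperate. We do not treat noncooperative networks, and we do not optimize the constants.

Section~\ref{sec:model} describes the model. Section~\ref{sec:main} states the results, presents the protocol and computes its rates. Section~\ref{sec:outer} proves the outer bound, and Section~\ref{sec:sharp} proves that the triple logarithm is necessary. Two lemmas are proved in the appendices.

\section{System Model}\label{sec:model}

\subsection{Channel Model}

The network has $N$ single-antenna users and $m$ base station antennas in total. The channel vector of user $u$ is $g_u\sim\CN(0,R_u)$. It is constant during a block of $T$ symbols, independent across users and blocks, and not revealed to anyone. The covariance matrices are arbitrary, subject only to $R_u\preceq\beta I$. The model of \cite{AML} is the case $N=KL$, $m=LM$ and
\begin{equation}\label{eq:cells}
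R_u=\mathrm{diag}(\beta_{1u}I_M,\ldots,\beta_{Lu}I_M),\qquad B=(\beta_{ju})\in\mathbb{R}^{L\times N}.
\end{equation}

Let $G=[g_1\cdots g_N]$. In a block with $\tau$ uplink symbols, the base stations and the users receive, respectively,
\[
Y=GX+W,\qquad y=G^\dag V+w .
\]
Here $X\in\mathbb{C}^{N\times\tau}$ has rows $x_u^T$, the matrix $V\in\mathbb{C}^{m\times(T-\tau)}$ is the downlink signal, and user $u$ observes row $u$ of $y$. The entries of $W$ and $w$ are independent $\CN(0,1)$.

\subsection{Time-Division Duplexing}

\centerline{\em Network Assumptions}
\begin{enumerate}
\item The matrices $R_u$ are known to everyone. The base stations are joined to a controller by ideal links and act as one node.
\item A code of $n$ blocks declares in advance which symbols are uplink and which are downlink. Any order is allowed, and it may change from block to block.
\item User $u$ has an uplink message $\sU_u$, and the controller has a downlink message $\sD_u$ for it. The messages are independent and uniform. Every node may use its own messages and everything it has received so far, both to encode and to decode.
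\item The expected power, averaged over the code, is at most $\rho_r>0$ for each user and at most $\rho_f>0$ for the base stations together.
\end{enumerate}
A separate power limit for each base station only changes the constants below. We denote the uplink and downlink rates by $a_u$ and $d_u$, in nats per block. The capacity region $\cC$ is the closure of the set of vectors $(a,d)$ that are achievable with vanishing error probability.

Throughout, $\|\cdot\|$ is the Euclidean or Frobenius norm and $a(S)=\sum_{u\in S}a_u$. The letters $c,C$ denote positive constants that depend only on $N,T,\beta,\rho_r,\rho_f$ and may change from line to line. For two regions, $\gap(\mathcal A,\mathcal B)$ is the infimum of the $\gamma\ge0$ such that $(z-\gamma\mathbf 1)^+\in\mathcal B$ for all $z\in\mathcal A$.

We often use that a random vector $z\in\mathbb{R}^s$ of bounded dimension satisfies
\begin{equation}\label{eq:maxent}
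h(z)\le C+C\,\E\log(1+\|z\|).
\end{equation}
This follows by comparison with the density $q_0(z)\propto(1+\|z\|)^{-s-1}$. The same bound holds for the entropy of an integer vector.

\section{Large-Scale Fading Precoding and Decoding without Pilots}\label{sec:main}

\subsection{The Capacity Region}

Choose at most $N$ Hermitian matrices $E_j$, orthonormal for the trace inner product, whose real span contains every $R_u$. Write $R_u=\sum_j r_{ju}E_j$ and $r_u=(r_{ju})_j$. The Gram matrix of the vectors $r_u$ is $\Gamma=(\tr R_uR_v)_{u,v}$. Put
\[
F(X)=\sum_{u}r_u\otimes x_ux_u^\dag .
\]
This quadratic map takes values in a real Euclidean space of dimension at most $N\tau^2$. For a set $S$ of users, let $\bJ_S(X)$ be the Jacobian of $F$ with respect to the $2\tau|S|$ real coordinates of $(x_u)_{u\in S}$. Let $\bH_S(X)$ be the matrix with rows $(r_u\otimes x_u)^T$, $u\in S$. We omit $S$ when it contains all users. Define
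\[
\varphi_\tau(S)=\tfrac12\E\log\det(I+\bJ_S^T\bJ_S),\qquad
\psi_\tau(S)=\E\log\det(I+\bH_S\bH_S^\dag),
\]
where $X$ has independent $\CN(0,1)$ entries, and set $\varphi_0=\psi_0=0$.

Both functions depend on the channel only through $\Gamma$. They are averages of logarithms of principal minors of matrices $\succeq I$, so they are nondecreasing and submodular in $S$. For such a function $f$ let $\cP(f)=\{a\ge0: a(S)\le f(S)\text{ for all }S\}$. We use two facts of Edmonds \cite{Edmonds}. First, $\cP(f+f')=\cP(f)+\cP(f')$. Second, every point of $\cP(f)$ is dominated by a convex combination of \emph{corners}, which are the vectors of increments of $f$ along an ordering of the users. Let
\begin{equation}\label{eq:region}
\cR=\conv\bigcup_{\tau=0}^{T}\ \cP(\varphi_\tau)\times\cP\big((T-\tau)\psi_\tau\big).
\end{equation}

\begin{theorem}\label{thm:main}
For every $m$ and all covariance matrices $R_u\preceq\beta I$,
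\[
\gap(\cC,\cR)\le C,\qquad \gap(\cR,\cC)\le C\log\log\log(m+16).
\]
\end{theorem}

\begin{theorem}\label{thm:sharp}
For $N=2$, $T=3$ and $\beta=1$ there are networks with arbitrarily large $m$ and $\gap(\cR,\cC)\ge c\log\log\log m$.
\end{theorem}

The networks of Theorem~\ref{thm:sharp} have covariances on two different scales. Suppose instead that, for a fixed real matrix $B$, a fixed $c_0>0$ and $M\ge1$,
\begin{equation}\label{eq:fixed}
c_0M\,B^TB\preceq\Gamma\preceq c_0^{-1}M\,B^TB .
\end{equation}
The model \eqref{eq:cells} satisfies this with $c_0=1$. Asymptotically linearly independent covariance matrices satisfy it with $B=I$. Form $\bJ_S$ and $\bH_S$ with the columns of $B$ in place of the $r_u$, and let $\delta_\tau(S)$ and $\kappa_\tau(S)$ be their maximal ranks over $X$. Let $\mathcal D$ be the region \eqref{eq:region} with $\delta_\tau/2$ and $\kappa_\tau$ in place of $\varphi_\tau$ and $\psi_\tau$.

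\begin{theorem}\label{thm:fixed}
Under \eqref{eq:fixed}, both $\gap(\cC,\mathcal D\log M)$ and $\gap(\mathcal D\log M,\cC)$ are bounded by a constant that may depend on $B$ and $c_0$ but not on $M$.
\end{theorem}

The hypothesis of the next statement is that of \cite{AML} and \cite{Neumann}, where a group consists of the users of one pilot. A pre-log is a coefficient of $\log M$.

\begin{corollary}\label{cor}
Let $M\to\infty$ with $m=O(M)$. Suppose that the users form $K\le T$ groups and that the submatrix of $\Gamma$ of each group is $\succeq c_0MI$. Then, for each integer $\tau$ with $K\le\tau\le T$, all users simultaneously achieve uplink pre-log $\tau-K/2$ and downlink pre-log $T-\tau$. Under this hypothesis no total larger than $T-K/2$ per user can be guaranteed.
\end{corollary}

\subsection{The Protocol}

For a polynomial $P\ge1$ in the real coordinates of $X$, write $\langle P\rangle=\exp\E\log P(X)$, with $X$ Gaussian as above. The following lemma is proved in Appendix A.

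\begin{lemma}\label{lem:poly}
Consider boundedly many polynomials $P\ge1$ of bounded degree.
\begin{enumerate}
\item[(a)] $P(X)\le C(1+\|X\|)^C\langle P\rangle$ for all $X$.
\item[(b)] The ball of radius $\varrho=\min(1/2,\sqrt{\rho_r})$ about the origin contains a coordinate cube $\cX$ of side $c$ on which each of them satisfies $P\ge c\langle P\rangle$.
\end{enumerate}
\end{lemma}

Fix $\tau\ge1$, a corner $a^*$ of $\cP(\varphi_\tau)$ and a corner $d^*$ of $\cP(\psi_\tau)$. Number the real coordinates of $X$ user by user, in the order that defines $a^*$, and let $P_i(X)$ be the $i$-th leading principal minor of $I+\bJ^T\bJ$. Number the users in the order that defines $d^*$, and let $Q_u(X)$ be the $u$-th leading principal minor of $I+\bH\bH^\dag$. Take the cube $\cX$ of Lemma~\ref{lem:poly} for all these polynomials. With $P_0=Q_0=1$, put
\[
\lambda_i^2=\min_{\cX}P_i/P_{i-1},\qquad \mu_u^2=\min_{\cX}Q_u/Q_{u-1}.
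\]
By the lemma, $\lambda_i^2$ and $\mu_u^2$ are within constant factors of $\langle P_i\rangle/\langle P_{i-1}\rangle$ and $\langle Q_u\rangle/\langle Q_{u-1}\rangle$. Hence
\begin{equation}\label{eq:corner}
\sum_{i\text{ of user }u}\log\lambda_i\ge a^*_u-C,\qquad \log\mu_u^2\ge d^*_u-C .
\end{equation}
The protocol has a parameter $\Delta\ge2$. Each block starts with its $\tau$ uplink symbols.

\smallskip
\noindent{\bf Precoding and Decoding without Pilots}
\begin{enumerate}
\item The $i$-th real coordinate of $X$ is drawn uniformly from a maximal arithmetic progression of step $\Delta/\lambda_i$ in the $i$-th side of $\cX$. The coordinates are independent.
\item The base stations compute $Z=(Z_j)_j$, where $Z_j=(Y^\dag E_jY)^T-(\tr E_j)I_\tau$. The controller finds the constellation point $\hat X$ that minimizes $\|Z-F(\hat X)\|$.
\item The controller sets $\hat\bH=\bH(\hat X)$ and computes the Cholesky factorization $I+\hat\bH\hat\bH^\dag=\bL\bL^\dag$, with $\bL$ lower triangular.
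\item For each downlink symbol, the data $s_u$ are independent and uniform on $\mathbb{C}/\mu_u\mathbb{Z}[\mathrm i]$. The controller chooses $\xi_1,\ldots,\xi_N$ in turn so that $|\xi_u|\le1$ and $(\bL\xi)_u\equiv s_u$ modulo $\mu_u\mathbb{Z}[\mathrm i]$. This is possible because $\bL_{uu}\ge\mu_u$.
\item Let $\omega=\hat\bH^\dag\bL^{-\dag}\xi$, split into blocks $\omega_j\in\mathbb{C}^\tau$. The base stations transmit $v=\epsilon\sum_jE_jY\omega_j$, where $\epsilon>0$ is a small constant.
\end{enumerate}

We make three comments.
\begin{itemize}
\item Step 4 is Tomlinson--Harashima precoding \cite{Tomlinson,HM}. Step 5 has the form used in \cite{AML} and \cite{Neumann}, with the received data in the role of received pilots.
\item In the model \eqref{eq:cells}, $E_j$ can be the normalized projection onto base station $j$. That station sends $\tau^2$ real numbers per block and receives $\tau$ complex numbers per downlink symbol, whatever $M$ is. Unlike in LSFP, this round trip must fit inside a block.
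\item We have $\|\omega\|\le\|\xi\|\le\sqrt N$ and $\E\|E_jY\|^2\le C$, so a constant $\epsilon$ meets the power limit.
\end{itemize}

\subsection{Achievable Rates}

\begin{lemma}\label{lem:rates}
The protocol achieves, simultaneously for all users,
\[
a_u\ge a_u^*-C\log\Delta,\qquad
d_u\ge(T-\tau)d_u^*-C-C\,\E\log\big(1+\|r_u\|\,\|x_u-\hat x_u\|\big).
\]
Moreover, $\Pr(\hat X\ne X)\le Ce^{-c\Delta}$.
\end{lemma}

\begin{IEEEproof}
Given $X$, the mean of $Z$ is $F(X)$ and the mean of $g_u^\dag E_jY$ is $r_{ju}x_u^T$. Let $\zeta$ be the norm of the vector of all deviations from these means. Each deviation is a centered quadratic form in a standard Gaussian vector. Its matrix is $E_j$ multiplied on both sides by matrices of bounded operator norm, so it has Frobenius norm at most $C$. Its real and imaginary parts therefore have the form $\sum_l\nu_l(|z_l|^2-1)$, with independent $z_l\sim\CN(0,1)$ and $\sum\nu_l^2\le C$. The moment generating function gives
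\begin{equation}\label{eq:tail}
\Pr(\zeta>t)\le Ce^{-ct}.
\end{equation}

\emph{Uplink.} Let $X\ne X'$ be constellation points, let $z=X-X'$, and let $i$ be the last nonzero coordinate of $z$. Since $F$ is quadratic, $F(X)-F(X')=\bJ z$ exactly, with $\bJ$ evaluated at the midpoint. The midpoint lies in $\cX$. The ratio $P_i/P_{i-1}$ is a Schur complement, so
\[
\|z\|^2+\|\bJ z\|^2\ge\lambda_i^2z_i^2\ge\Delta^2 .
\]
As $\|z\|\le1$, the images of the constellation points are at least $\Delta/2$ apart. Thus $\hat X\ne X$ forces $\zeta\ge\Delta/4$, and \eqref{eq:tail} gives the bound on the error probability.

Order the constellation by the distance of its images from $Z$. By a volume comparison, the position of the true point is at most $(1+2\zeta)^{N\tau^2}$. So \eqref{eq:maxent} gives $H(X|Z)\le C$. Coordinate $i$ takes at least $c\lambda_i/\Delta$ values, and \eqref{eq:corner} yields $I(x_u;Z)\ge a_u^*-C\log\Delta$.

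\emph{Downlink.} We have $\hat\bH\omega=\bL\xi-\bL^{-\dag}\xi$ and $\|\bL^{-\dag}\xi\|\le\sqrt N$. Also
\[
y_u/\epsilon=(\hat\bH\omega)_u+\big(r_u\otimes(x_u-\hat x_u)\big)^T\omega
+\sum_j\big(g_u^\dag E_jY-r_{ju}x_u^T\big)\omega_j+w_u/\epsilon .
\]
Hence $y_u/\epsilon\equiv s_u+e_u$ modulo $\mu_u\mathbb{Z}[\mathrm i]$, where
\[
|e_u|\le C\big(1+\zeta+|w_u|+\|r_u\|\|x_u-\hat x_u\|\big).
\]
Reduction modulo a lattice does not increase differential entropy, so $I(s_u;y_u)\ge\log\mu_u^2-h(e_u)$. Apply \eqref{eq:maxent} and \eqref{eq:corner}, and add over the $T-\tau$ independent data symbols.

Finally, draw independent random codebooks from the above distributions. Each of the $2N$ links is then memoryless across blocks, with the other signals treated as noise. So all these mutual informations are achievable together.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the inner bound in Theorem~\ref{thm:main}]
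Since $\|r_u\|\le\beta\sqrt m$, the expectation in Lemma~\ref{lem:rates} is at most $Ce^{-c\Delta}\log(1+\beta\sqrt m)$. This is bounded if $\Delta$ is a large constant times $\log\log(m+16)$. The uplink then loses $C\log\log\log(m+16)$. Time sharing over $\tau$ and over the pairs of corners completes the proof.
\end{IEEEproof}

\begin{remark}
The choice $\Delta=2$ gives a constant gap for the uplink alone. A one-point constellation gives a constant gap for the downlink alone. The loss in Theorem~\ref{thm:sharp} therefore comes entirely from running both together.
\end{remark}

\subsection{Fixed Large-Scale Fading Coefficients}

Here we use the outer bound of Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:outer}. Constants may also depend on $B$ and $c_0$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:fixed}]
The matrices $\bJ^T\bJ$ and $\bH\bH^\dag$ are linear functions of $\Gamma$ that preserve the semidefinite order. Up to constant factors in the determinants, we may therefore replace $\Gamma$ by $MB^TB$. Let $A(X)\succeq0$ be a fixed polynomial matrix of maximal rank $n$. Then $\det(I+MA)$ has degree $n$ in $M$ and nonnegative coefficients, so $\E\log\det(I+MA)=n\log M+O(1)$. This gives
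\[
\varphi_\tau=\tfrac12\delta_\tau\log M+O(1),\qquad \psi_\tau=\kappa_\tau\log M+O(1).
\]
It remains to prove $\gap(\cR,\cC)\le C$.

By the same computation, each $\lambda_i^2$ is within a constant factor of either $1$ or $M$. Let $\mathcal I$ be the set of coordinates of the second kind. Choose the constant $\Delta$ so large that every other coordinate takes a single value. Deleting earlier coordinates can only increase a Schur complement. Hence, on $\cX$, the principal submatrix of $I+\bJ^T\bJ$ indexed by $\mathcal I$ has determinant at least $\prod_{i\in\mathcal I}\lambda_i^2\ge cM^{|\mathcal I|}$. Its eigenvalues are at most $CM$, so they are all at least $cM$. The midpoint identity now gives
\[
cM\|X-\hat X\|^2\le1+\|F(X)-F(\hat X)\|^2\le1+4\zeta^2 .
\]
Since $\|r_u\|^2\le CM$, the expectation in Lemma~\ref{lem:rates} is bounded.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor}]
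Give every user of group $k$ the $k$-th unit vector of $\mathbb{C}^\tau$. For such a user, select the real part of coordinate $k$ and both parts of the coordinates $k+1,\ldots,\tau$. The selected columns of $\bJ$ are orthogonal unless they belong to the same group and the same real coordinate. Their Gram matrix is therefore $\succeq cMI$. Likewise $\bH\bH^\dag\succeq cMI$ at this point. By Lemma~\ref{lem:poly}(a) and Theorem~\ref{thm:main}, the users of group $k$ achieve pre-logs $\tau-k+\frac12$ and $T-\tau$, for all $k$ at once. Averaging over the cyclic relabelings of the groups gives $\tau-K/2$.

For optimality, take \eqref{eq:cells} with $B=[I_L\cdots I_L]$ and put $t=\min(K,\tau)$. Then $F$ consists of $L$ Hermitian matrices of rank at most $t$. For the set of all users, $\delta_\tau\le L(2\tau t-t^2)$ and $\kappa_\tau\le Lt$. The total pre-log is thus at most $Lt(T-t/2)\le LK(T-K/2)$.
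\end{IEEEproof}

As an example, take \eqref{eq:cells} with $N\ge LT$ and any $L$ columns of $B$ independent. Apply the corollary to $\tau$ groups of $L$ users, and note that $\delta_\tau\le L\tau^2$ and $\kappa_\tau\le L\tau$. The achievable pairs of uplink and downlink sum pre-logs are then exactly those dominated by convex combinations of
\[
\big(L\tau^2/2,\ L\tau(T-\tau)\big),\qquad \tau=0,\ldots,T.
\]
For even $T$, the downlink can have its maximum $LT^2/4$ while the uplink carries $LT^2/8$. With $K$ pilots, LSFP and LSFD give $LK(T-K)\le LT^2/4$ in the two directions together.

\section{The Outer Bound}\label{sec:outer}

Let $p(Y|X)$ be the Gaussian density of $Y$ for a constant input $X$. The following bound, in the form of Shtarkov \cite{Shtarkov}, is proved in Appendix B.

\begin{lemma}\label{lem:env}
\begin{enumerate}
\item[(a)] If $F$ maps a set of inputs into a unit cube, then $\int\sup_X p(Y|X)\,dY\le C$, where the supremum is over that set.
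\item[(b)] Let $S$ be the set of all users. There is a probability density $q$ such that $p(Y|X)\le C(1+\|X\|)^Ce^{\varphi_\tau(S)}q(Y)$ for all $X$ and $Y$.
\end{enumerate}
\end{lemma}

Fix a code. Let block $i$ have $\tau_i$ uplink symbols, and put $\eta_i=1+\log(1+\E\|X_i\|^2+\E\|V_i\|^2)$. By Jensen's inequality the average of the $\eta_i$ is at most $C$. We omit the $o(n)$ terms in Fano's inequality.

Let $\Pi_i$ consist of all messages and all signals of the blocks before $i$. Given $\Pi_i$ and $G$, the outputs of block $i$ have density $\phi(Y-GX)\phi(y-G^\dag V)$. Here $\phi$ is the standard Gaussian density, and $X,V$ are the causal functions of $(Y,y)$ prescribed by the code. Averaging over $G$, the density given $\Pi_i$ is
\begin{equation}\label{eq:lik}
p(Y|X)\,p(y|X,Y,V),
\end{equation}
where both factors are the Gaussian densities computed for constant $X$ and $V$. The same holds for any initial part of the block. In particular, the posterior of $G$ given the history is that of a linear Gaussian model, and its covariance is $\preceq\beta I$.

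\subsection{Uplink}

Fix $S$. Give the controller the messages, channel vectors and downlink noises of all users outside $S$. The controller can then reproduce the signals of those users causally and subtract them. Conditioned on this information and on the downlink messages, we have a network with only the users of $S$. We keep the same notation for it and take $q$ from Lemma~\ref{lem:env}(b).

Fano's inequality and the chain rule give $n\,a(S)\le\sum_i\E\log[p(Y_i|\Pi_i)/q(Y_i)]$. In block $i$, the density $p(Y|\Pi_i)$ is \eqref{eq:lik} divided by $p(y|Y,\Pi_i)$, and $p(y|X,Y,V)\le1$. Therefore
\begin{equation}\label{eq:ulblock}
\E\log\frac{p(Y|\Pi_i)}{q(Y)}\le\E\log\frac{p(Y|X)}{q(Y)}+h(y|Y,\Pi_i)\le\varphi_{\tau_i}(S)+C\eta_i .
\end{equation}
The last step uses Lemma~\ref{lem:env}(b) for the first term. For the second, each column of $y$ is Gaussian given the history, with covariance $\preceq(1+\beta\|v\|^2)I$, where $v$ is the corresponding column of $V$.

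\subsection{Downlink}

Consider a downlink symbol $v$ in block $i$ that is preceded in that block by $\tau'$ uplink symbols. Let $X$ and $W$ refer to those $\tau'$ symbols, and let hats denote conditional expectations given the history. In a linear Gaussian model $o=Ag+z$, with $g\sim\CN(0,R)$ and white noise $z$, one has $\hat g=RA^\dag\hat z$. Thus
\[
\hat g_u=R_u\Big(\hat W\bar x_u+\sum_s v_s\overline{\hat w_{us}}\Big),
\]
where $s$ runs over the earlier downlink symbols of the block. The outputs of the users in $S$ are therefore $y_S=\bH_S(X)\omega+e$, where
\[
\omega_j=\hat W^\dag E_jv,\qquad e_u=\sum_s\hat w_{us}v_s^\dag R_uv+(g_u-\hat g_u)^\dag v+w_u .
\]
By Jensen's inequality, $\E\|E_j\hat W\|^2\le\tau'$ and $\E|\hat w_{us}|^2\le1$. It follows that $\E\log(1+\|\omega\|+\|e\|)\le C\eta_i$.

The matrix $\bH_S$ depends only on $X_S=(x_u)_{u\in S}$, and $\|(I+\bH_S\bH_S^\dag)^{-1/2}y_S\|\le\|\omega\|+\|e\|$. By \eqref{eq:maxent} and Lemma~\ref{lem:poly}(a),
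\[
h(y_S|X_S)\le\psi_{\tau'}(S)+C\eta_i .
\]
Now $X_S$ is a function of $\sU_S$ and the earlier outputs of the users in $S$, and the noise has positive entropy. Expanding $I(\sD_S;y_S^n|\sU_S)$ symbol by symbol gives
\begin{equation}\label{eq:dl}
n\,d(S)\le\sum_{\text{downlink symbols}}\psi_{\tau'}(S)+Cn .
\end{equation}

\begin{IEEEproof}[Proof of the outer bound in Theorem~\ref{thm:main}]
Let $\theta_\tau$ be the fraction of blocks with $\tau_i=\tau$. Since $\psi_\tau$ is nondecreasing in $\tau$, \eqref{eq:ulblock} and \eqref{eq:dl} give, for all $S$,
\[
a(S)\le\sum_\tau\theta_\tau\varphi_\tau(S)+C,\qquad d(S)\le\sum_\tau\theta_\tau(T-\tau)\psi_\tau(S)+C .
\]
Subtracting $C$ from every rate and taking positive parts removes the constants. By Edmonds' sum rule, the resulting point lies in $\sum_\tau\theta_\tau\big[\cP(\varphi_\tau)\times\cP((T-\tau)\psi_\tau)\big]\subset\cR$.
\end{IEEEproof}

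\section{The Triple Logarithm Is Necessary}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. A nearly optimal downlink will force the controller to know the direction of $x_1$ within the block, with failure probability about $1/\log M$. A very small second array cannot supply such certainty, and so it cannot be fully used for the uplink.

\subsection{The Network}

Let $N=2$ and $T=3$. Put $\ell=\log M$ and $k=\lfloor\sqrt{\log\ell}\rfloor$, and let
\[
R_1=I_{M+k},\qquad R_2=I_M\oplus0_k .
\]
Array 1 has $M$ antennas and hears both users. Array 2 has $k$ antennas and hears only user 1. Superscripts $[1]$ and $[2]$ refer to the arrays, and $o(1)$ refers to $M\to\infty$. With the normalized projections as the $E_j$,
\[
F(X)=\big(\sqrt M(x_1x_1^\dag+x_2x_2^\dag),\ \sqrt k\,x_1x_1^\dag\big).
\]
The Jacobian of the first component has maximal rank $1,4,8$ for $\tau=1,2,3$. For $\tau=2$ the whole Jacobian has maximal rank $6$. By the Cauchy--Binet formula, for $S=\{1,2\}$,
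\begin{gather*}
\varphi_1\le\tfrac12\ell+C\log k,\qquad 2\ell+\log k-C\le\varphi_2\le2\ell+C\log k,\qquad \varphi_3\le4\ell+C\log k,\\
\psi_1\le\ell+C\log k,\qquad \psi_2=2\ell+O(1).
\end{gather*}
Also $\psi_2(\{u\})=\ell+O(1)$. So $\cR$ contains a point with $a_1+a_2\ge2\ell+\log k-C$ and $d_1,d_2\ge\ell-C$.

Suppose that $\gap(\cR,\cC)<\frac1{20}\log k$. Then there are arbitrarily long codes, with vanishing error probability, such that
\begin{equation}\label{eq:suppose}
d_1,d_2\ge\ell-C\log k,\qquad a_1+a_2+2(d_1+d_2)\ge6\ell+0.7\log k-C .
\end{equation}
We derive a contradiction for large $M$. This proves the theorem, because $\log k\sim\frac12\log\log\log m$.

Call a block \emph{regular} if its pattern is uplink, uplink, downlink, and let $\theta$ be the fraction of irregular blocks. In the bound on $a_1+a_2+2(d_1+d_2)$ given by \eqref{eq:ulblock} and \eqref{eq:dl}, a regular block contributes at most $6\ell+C\log k$. Each of the seven other patterns contributes at most $4.5\ell+C\log k$. Hence
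\begin{equation}\label{eq:theta}
\theta\le C(\log k)/\ell .
\end{equation}

\subsection{A Virtual Downlink Output}

For constant $X$, the law of $G^{[1]}$ given $Y$ is that of
\[
Y^{[1]}(I+X^\dag X)^{-1}X^\dag+\Xi^{[1]}(I+XX^\dag)^{-1/2},
\]
where $\Xi^{[1]}$ is a standard Gaussian matrix. The same formula holds for array 2, with $x_1^T$ in place of $X$. Thus $y=\Lambda(X)o+w$, where $o$ stacks the matrices $Y^{[j]\dag}V^{[j]}$ and $\Xi^{[j]\dag}V^{[j]}$ for $j=1,2$. The matrix $\Lambda$ consists of four blocks of operator norm at most $1$.

Let $O$ be $o$ plus independent $\CN(0,1/8)$ noise in each entry. Then $y$ has the law of $\Lambda(X)O$ plus independent Gaussian noise whose columns have covariance $I-\Lambda\Lambda^\dag/8\succeq I/2$. The law of $O$ given $(Y,V)$ does not involve $X$. By \eqref{eq:lik}, we can adjoin a variable $O$ to every block of the code so that, given the past, $(Y,O,y)$ has density
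\begin{equation}\label{eq:virt}
p(Y|X)\,p(O|Y,V)\,p(y|O,X).
\end{equation}
The last two factors are bounded by constants.

The input $X_i$ is a function of $(\sU,y^i)$, and $V_i$ is a function of $(\sD,Y^i)$. So the product of the densities \eqref{eq:virt} factorizes, and
\begin{equation}\label{eq:indep}
\sD\text{ and }(\sU,y^i)\text{ are independent given }(Y^i,O^i).
\end{equation}
In a regular block, $Y_i$, $O_i$ and $y_i$ are generated in this order. Put $A_i=(\sD_1,Y^i,O^{i-1})$. The same factorization shows that $(\sD_2,O_i)$ and $(\sU,y^{i-1})$ are independent given $A_i$. It also shows that $I(\sD_2;Y_i|\sD_1,Y^{i-1},O^{i-1})=0$.

By Fano's inequality and \eqref{eq:indep},
\[
nd_1\le\sum_iI(\sD_1;y_{1i}|\sU_1,y_1^{i-1}),\qquad
nd_2\le\sum_iI(\sD_2;Y_i,O_i|\sD_1,Y^{i-1},O^{i-1}).
\]
For a regular block, the two summands are at most $h(y_{1i}|x_{1i})-h(y_{1i}|A_i,X_i)$ and $h(O_i|A_i)+C$.

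For an irregular block, both are at most $C\ell+C\eta_i$. For the first this follows from \eqref{eq:maxent}. For the second, \eqref{eq:indep} lets us add $(\sU,y^{i-1})$ to the conditioning and $y_i$ to the output. Comparing \eqref{eq:virt} with the density $p(Y|X)q_0(O,y)$, which does not involve $\sD_2$, gives the bound $C+C\,\E\log(1+\|O\|+\|y\|)$. Given $(Y,y)$ and the past, $O$ is Gaussian, with mean and covariance bounded by a polynomial in $\|Y\|,\|y\|,\|V\|$. This gives the claimed bound.

From now on we consider a uniformly random regular block and include its index in $A$. Its expected energy is at most $C$. By \eqref{eq:suppose} and \eqref{eq:theta},
\begin{equation}\label{eq:weighted}
3\ell-C\log k\le2h(y_1|x_1)-2h(y_1|A,X)+h(O|A).
\end{equation}

\subsection{The Downlink Forces Certainty}

We use a statistically equivalent virtual receiver, as in converses for compound broadcast channels \cite{WSK}. Given $A$, let $X'$ be a copy of $X$ that is independent of $(X,O)$. Generate $y_1'$ from $(O,X')$ with fresh noise. Given $A$, the variables $O,X,X'$ are independent. Hence
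\[
h(O|A)-2h(y_1|A,X)\le h(O|A,X,X')-h(y_1,y_1'|A,X,X')\le h(O|y_1,y_1',X,X').
\]

Let $O^{[1]}\in\mathbb{C}^2$ be the noisy version of $Y^{[1]\dag}V^{[1]}$. Put $\alpha(X)=x_1^T(I+X^\dag X)^{-1}$, and let $\ba$ be the $2\times2$ matrix with rows $\alpha(X)$ and $\alpha(X')$. Then $(y_1,y_1')^T=\ba O^{[1]}+e$. We have $\E\|O^{[1]}\|\le C\sqrt M$, while $e$ and the rest of $O$ have expected norm at most $C\sqrt k$.

With $\mathbf K=M^{-1}I+\ba^\dag\ba$,
\[
\big\|\mathbf K^{1/2}\big(O^{[1]}-\mathbf K^{-1}\ba^\dag(y_1,y_1')^T\big)\big\|\le\|O^{[1]}\|/\sqrt M+\|e\| .
\]
So \eqref{eq:maxent} gives
\[
h(O|y_1,y_1',X,X')\le2\ell-\E\log\det(I+M\ba^\dag\ba)+C\log k .
\]
Put $\sigma=\E\log(1+M\|x_1\|^2)$, so that $\sigma\le\ell+C$. Let $\mathcal E$ be the event $|\det\ba|\ge k^{-2}$. We have
\[
\frac{\|x_1\|}{1+\|X\|^2}\le\|\alpha(X)\|\le\min(1,\|x_1\|),\qquad
\det(I+M\ba^\dag\ba)\ge1+M\|\alpha(X)\|^2+M^2|\det\ba|^2 .
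\]
Therefore
\[
h(y_1|x_1)\le\sigma+C\log k,\qquad \E\log\det(I+M\ba^\dag\ba)\ge\sigma+\ell\Pr(\mathcal E)-C\log k .
\]
Substituting these bounds into \eqref{eq:weighted} yields $\Pr(\mathcal E)\le C(\log k)/\ell$.

Let $\mathcal G=\{X:\|X\|\le\log k,\ \|x_1\|\ge k^{-1/2}\}$. Call a pair $(X,X')$ \emph{far} if both lie in $\mathcal G$ and
\[
|\det[x_1\ x_1']|\ge k^{-1/2}\|x_1\|\|x_1'\| .
\]
By Chebyshev's inequality, with probability at least $1-M^{-1/3}$, either $X\notin\mathcal G$ or $I+X^\dag X$ is within $M^{-1/4}$ of $Y^{[1]\dag}Y^{[1]}/M$. The same holds for $X'$, since $(X',Y)$ has the law of $(X,Y)$. Outside these two exceptional events, a far pair satisfies
\[
|\det\ba|\ge k^{-3/2}(1+\log^2k)^{-2}-2M^{-1/4}\log k\ge k^{-2}.
\]
We conclude that
\begin{equation}\label{eq:far}
\Pr\big((X,X')\text{ is far}\big)\le C(\log k)/\ell .
\end{equation}

\subsection{Certainty Costs Uplink Rate}

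Write $A=(A_0,Y^{[2]})$, where $Y^{[2]}$ is the output of array 2 in the current block. Let $\mu$ be the law of $X$ given $A_0$. Let $p_X$ be the density of $Y^{[2]}$ given $X$, and put $\bar p=\int p_X\,d\mu$. Given $A_0$, the pair $(X,X')$ has density $\int p_Xp_{X'}/\bar p$ with respect to $\mu\otimes\mu$.

For $X\in\mathcal G$ we have $p_X\ge(1+\log^2k)^{-k}\phi$. Also $\int\phi^2/\bar p\ge1$ by the Cauchy--Schwarz inequality. On far pairs the density is thus at least $(1+\log^2k)^{-2k}$, which exceeds $\ell^{-1/2}$ by the choice of $k$. Now \eqref{eq:far} gives
\[
\E\,(\mu\otimes\mu)(\text{far})=o(1).
\]

Given $A_0$, draw $X''$ from $\mu(\cdot\,|\,\mathcal G)$, independently of everything else. If $\mu(\mathcal G)=0$, take any point of $\mathcal G$. Since $(\mu\otimes\mu)(\text{far})\le\mu(\mathcal G)^2$, the conditional probability that $(X,X'')$ is far is at most $\sqrt{(\mu\otimes\mu)(\text{far})}$. So with probability $1-o(1)$ this pair is not far and $\|X\|\le\log k$.

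In that event, $x_1$ lies within $k^{-1/2}\log k$ of the line $\mathbb{C}x_1''$. Then $\sqrt k\,x_1x_1^\dag$ lies within $3\log^2k$ of a segment of length $\sqrt k\log^2k$ that is determined by $X''$. Let $\mathsf Q$ be the cube of the unit grid that contains $\sqrt k\,x_1x_1^\dag$. Given $X''$ and this event, $\mathsf Q$ takes at most $\sqrt k(\log k)^C$ values. By \eqref{eq:maxent}, the complementary event contributes $o(\log k)$ to $H(\mathsf Q|X'')$. Lemma~\ref{lem:env}(a), applied to array 2 alone, gives
\[
I(X;Y^{[2]}|A_0)=I(X;Y^{[2]}|A_0,X'')\le H(\mathsf Q|X'')+C\le\big(\tfrac12+o(1)\big)\log k .
\]
By Lemma~\ref{lem:env}(b), array 1 alone conveys at most $2\ell+C$ nats about $X$, conditionally on any past.

Finally,
\[
n(a_1+a_2)\le\sum_iI(\sU;Y_i,O_i|\sD,Y^{i-1},O^{i-1}).
\]
For a regular block the summand is at most $I(X_i;Y_i|\sD_1,Y^{i-1},O^{i-1})$. We have just shown that its average over these blocks is at most $2\ell+(\frac12+o(1))\log k$. For an irregular block, compare the density of $(Y,O)$ given the past with $q(Y)p(O|Y,V)$. The factor $p(O|Y,V)$ cancels in \eqref{eq:virt}, and the argument of \eqref{eq:ulblock} gives the bound $\varphi_{\tau_i}(\{1,2\})+C\eta_i$. Adding twice \eqref{eq:dl}, we obtain
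\begin{align*}
a_1+a_2+2(d_1+d_2)&\le(1-\theta)\big(6\ell+(\tfrac12+o(1))\log k\big)+\theta(4.5\ell+C\log k)+C\\
&\le6\ell+(\tfrac12+o(1))\log k .
\end{align*}
This contradicts \eqref{eq:suppose} and proves Theorem~\ref{thm:sharp}. \hfill\IEEEQED

\begin{remark}
Theorem~\ref{thm:sharp} shows that $\cR$ is not always within a constant of $\cC$. For covariances on several scales, we do not give a corrected region that is.
\end{remark}

\section{Appendix A}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:poly}]
Let $\|P\|_\infty$ be the maximum of $|P|$ on the ball of radius $\varrho/2$. All norms on a finite-dimensional space of polynomials are equivalent, so
\[
|P(X)|+\|\nabla P(X)\|\le C(1+\|X\|)^C\|P\|_\infty .
\]
The Carbery--Wright inequality \cite{CW} states that a nonzero polynomial of degree at most $s$ in a Gaussian vector satisfies $\Pr\big(|P|\le t(\E P^2)^{1/2}\big)\le Cs\,t^{1/s}$. Together these give $c\|P\|_\infty\le\langle P\rangle\le C\|P\|_\infty$, and (a) follows.

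For (b), apply this comparison to the product of the polynomials, noting that $\langle\prod P\rangle=\prod\langle P\rangle$. At a point of the ball where the product is largest, it is at least $c\prod\langle P\rangle$. Each factor is at most $C\langle P\rangle$ there, so each is at least $c\langle P\rangle$. The gradient bound extends this to a cube of side $c$.
\end{IEEEproof}

\section{Appendix B}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:env}]
(a) For complex $\tau\times\tau$ matrices $\Phi=(\Phi_j)_j$, put
\[
\Sigma(\Phi)=I+\sum_j\Phi_j\otimes E_j,\qquad
p_\Phi(Y)=\frac{\exp\big(-\mathrm{vec}(Y)^\dag\Sigma(\Phi)^{-1}\mathrm{vec}(Y)\big)}{\det(\pi\Sigma(\Phi))}.
\]
Then $p(Y|X)=p_{F(X)}(Y)$, and $\Phi\mapsto\Sigma(\Phi)$ is an isometry for the Frobenius norm.

Fix $X_0$ and let $\|\Phi-F(X_0)\|\le1/2$. Then $\Sigma=\Sigma_1+\mathrm i\Sigma_2$, with Hermitian $\Sigma_1\succeq I/2$ and $\|\Sigma_2\|\le1/2$. In particular, $p_\Phi(Y)$ is holomorphic in $\Phi$ on this ball. Let $\nu_l$ be the eigenvalues of $\Sigma_1^{-1/2}\Sigma_2\Sigma_1^{-1/2}$, so that $\sum\nu_l^2\le1$. Diagonalizing gives
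\[
\int|p_\Phi(Y)|\,dY=\prod_l(1+\nu_l^2)^{1/2}\le e^{1/2}.
\]
By the mean value property, whenever $\|F(X)-F(X_0)\|\le1/4$,
\[
p(Y|X)\le C\int_{\|\Phi-F(X_0)\|\le1/2}|p_\Phi(Y)|\,d\Phi .
\]
Integrate over $Y$. A unit cube splits into boundedly many pieces of diameter at most $1/4$, which proves (a).

(b) For $t\ge1$, let $\mathcal Z$ be the image under $F$ of the ball of radius $t$. We claim that $\mathcal Z$ meets at most $Ct^Ce^{\varphi_\tau(S)}$ cubes of some unit grid. The argument is that of Vitushkin and Yomdin; see \cite{YomdinComte}. It uses three standard facts about a semialgebraic family of sets \cite{vdD,YomdinComte}:
\begin{itemize}
\item the members have boundedly many connected components;
\item a point can be chosen semialgebraically in each nonempty member;
\item a member of dimension at most $s$ inside a ball of radius $t$ has $s$-dimensional volume at most $Ct^s$.
\end{itemize}
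We treat $t$ and the coefficients of $F$ as parameters of the family, so the constants do not depend on them.

Let $\pi$ be a projection onto $s$ of the coordinates. Choose semialgebraically, for each point of $\pi\mathcal Z$, one preimage under $\pi F$ in the ball. The chosen set has dimension at most $s$, and hence volume at most $Ct^s$. The Jacobian determinant of $\pi F$ along any $s$-plane is at most $\det(I+\bJ^T\bJ)^{1/2}$. By Lemma~\ref{lem:poly}(a) and the area formula,
\begin{equation}\label{eq:vol}
\mathrm{vol}_s(\pi\mathcal Z)\le Ct^Ce^{\varphi_\tau(S)} .
\end{equation}

Now shift the unit grid uniformly at random. If a closed cube meets $\mathcal Z$, choose a face of least dimension that meets $\mathcal Z$. The relative boundary of this face misses $\mathcal Z$. So the face contains a whole component of the intersection of $\mathcal Z$ with its affine span. That span is the fiber of some coordinate projection $\pi$ over a grid point. The expected number of such fibers that meet $\mathcal Z$ is $\mathrm{vol}_s(\pi\mathcal Z)$. Each fiber contributes boundedly many components, and each component is chosen by boundedly many cubes. Summing \eqref{eq:vol} over all $\pi$ proves the claim.

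By (a) and the claim, $\int\sup_{\|X\|\le t}p(Y|X)\,dY\le Ct^{C_1}e^{\varphi_\tau(S)}$ for some constant $C_1$. We take $q(Y)$ proportional to $\sum_{t=1}^\infty t^{-C_1-2}\sup_{\|X\|\le t}p(Y|X)$.
\end{IEEEproof}

\end{document}
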